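\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Gm{{\mathbb{G}_m}}
\def\Oh{{\cal O}}
\def\Gh{{\cal G}}
\def\Th{{\cal T}}
\def\Lh{{\cal L}}
\def\Ph{{\cal P}}
\def\Zh{{\cal Z}}
\def\an{\mathrm{an}}
\def\Hom{\operatorname{Hom}}
\def\Eis{\operatorname{Eis}}
\def\pol{\operatorname{pol}}
\def\Log{\operatorname{Log}}
\def\Sym{\operatorname{Sym}}
\def\res{\operatorname{res}}
\def\mom{\operatorname{mom}}
\def\val{\operatorname{val}}
\def\cyc{\operatorname{cyc}}
\def\Gys{\operatorname{Gys}}
\def\Gal{\operatorname{Gal}}
\def\Nm{\operatorname{Nm}}
\def\Tr{\operatorname{Tr}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\title{Integral degeneration of polylogarithms and cyclotomic symbols
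for totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Eisenstein classes are the pull-backs of the polylogarithm of an abelian scheme
along torsion sections. Their relation with $L$-values becomes visible when the
abelian scheme degenerates. On modular curves this happens in two layers.
Beilinson and Levin \cite{BL} computed the residue at a cusp, which is a critical
value of a partial zeta function. Huber and Kings \cite{HK} showed that a class
with vanishing residue can still restrict non-trivially to the cusp, and that it
then gives the cyclotomic elements attached to non-critical Dirichlet $L$-values.
Kings \cite{K2} refined both results to Iwasawa coefficients.

For the abelian polylogarithm of Wildeshaus \cite{W} in higher dimension, the
computations at the cusps known to us concern the first layer. Blotti\`ere
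\cite{Bl} and Kings \cite{K} expressed the residues on Hilbert modular varieties
by critical values of partial zeta functions. Graf \cite{G} extended this to other
cohomological degrees, Beilinson, Kings and Levin \cite{BKL} obtained integrality
and $p$-adic interpolation, and Lemma \cite{Le} deduced non-vanishing on Siegel
varieties. These are statements about the underlying topological class. The
introduction of \cite{K} asks whether the second layer also has an analogue for
totally real fields.

We answer this question by computing the whole $\ell$-adic class at the cusp, with
Iwasawa coefficients. The computation rests on a formula which holds for a
degenerating abelian scheme $A=G/Y$ of any dimension and any toric rank. Here $G$
is the Raynaud extension and $Y$ the period lattice. If $\Th$ is the real torus
$Y_\R/Y$, the formula (theorem \ref{decomp}) has the shape
\[
\pol_A=\theta(\pol_\Th)+\pol_G .
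\]
The first term is the topological polylogarithm, transported by a universal
extension class $\theta$. The second is a polylogarithm on $G$, and it occurs only
near the identity component.

For the Hilbert modular variety of a totally real field of degree $g$ we make both
terms explicit (theorem \ref{main}). The first is the Deligne--Ribet measure and
accounts for the residue. The second gives the following.
\begin{itemize}
\item[i)] For $g\geq 3$ it vanishes, even integrally.
\item[ii)] For $g=2$ it is a sum of cup products of cyclotomic elements, taken
along the continued fraction of the cusp. This sum can be non-zero, and there are
infinitely many Hilbert modular surfaces carrying an integral class with residue
zero and non-zero restriction to the cusp (corollary \ref{example}).
\item[iii)] With $\Q_\ell$-coefficients and $g\geq2$, a class with residue zero
restricts to zero at the cusp (corollary \ref{question}).
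\end{itemize}
Thus the construction of \cite{HK} produces no non-critical $L$-values for
$F\neq\Q$. A second layer exists only for real quadratic fields, and it is torsion.
We work with the \'etale realization and do not prove a motivic version.

From \cite{K} we take the idea of fibring $A$ over a real torus and comparing
residues. We carry it out on Berkovich spaces, where the Galois action is not lost.
Polylogarithms on commutative group schemes are due to Huber and Kings \cite{HK2},
and a unit-equivariant polylogarithm on tori was studied in the Hodge realization
by Bannai et al.\ \cite{BB}. The symbols in ii) are, in weight zero, those of
Busuioc \cite{Bu} and Sharifi \cite{Sh}. Our third step follows the cocycle of
Sharifi and Venkatesh \cite{SV}; see also Xu \cite{X}. What is new is the
decomposition of $\pol_A$, and the fact that these symbols are the boundary values
of Hilbert Eisenstein classes.

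Section 1 describes the cusps and states the main theorem. Section 2 proves the
general decomposition. Section 3 deduces the main theorem and its corollaries in
five steps.

\section{Eisenstein classes at a cusp}

\subsection{Notation}
Fix a prime $\ell$. Sheaves are inverse systems of sheaves of $\Z/\ell^s$-modules,
taken modulo essentially zero systems, and cohomology is continuous cohomology
\cite{J}. We write $\Z_\ell[[X]]$ for the measures on a profinite set $X$, and
$Y_\ell$, $Y_\R$ for the scalar extensions of a lattice $Y$. Analytic spaces are
those of \cite{Be1}, and $\val=-\log|\cdot|$. The symbol $\pm$ denotes a sign which
depends at most on $g$, the weight and the chosen orientations.

Let $A$ be an abelian scheme of relative dimension $g$ over a connected base, with
Tate module $H$. Its logarithm sheaf is $\Log_A=([\ell^s]_*\Z/\ell^s)_s$, with the
traces as transition maps. Let $c>1$ be prime to $\ell$. Then $\Log_A$ has a
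canonical section $1$ over $A[c]$. Each locally constant function
$\alpha:A[c]\to\Z_\ell$ of degree zero is the residue of a unique class
\[
\pol_{A,\alpha}\in H^{2g-1}(A\setminus A[c],\Log_A(g))
\]
(see \cite[2.3]{K}). For a torsion section $x\neq0$ of order $n$ prime to $c$ put
\[
{}_c\Eis(x):=x^*\pol_{A,\alpha_c},\qquad \alpha_c:=c^{2g}(0)-A[c].
\]
The coefficients of this class are $\Z_\ell[[x+H]](g)$, where
$x+H\subset H\otimes\Q_\ell$ is the set of compatible $\ell$-power division points
of $x$. The moment $\mom^m(\mu)=\int h^m/m!\,d\mu$ takes values in
$\Sym^mH_{\Q_\ell}$, and $\mom^0$ takes values in $\Z_\ell$.

These classes determine those of \cite{K}. Let $\beta=\sum l_x(x)$ be a combination
of non-zero $n$-torsion sections of degree zero, and let $c\equiv1\bmod n$. Then
\begin{equation}\label{compare}
\sum l_x\mom^m{}_c\Eis(-x)=\pm(c^{2g}-c^{-m})\Eis^m(\beta),
\end{equation}
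because the left side is the value at $0$ of the rational polylogarithm with residue
$c^{2g}\beta-[c]^*\beta$.

\subsection{Non-archimedean description of the cusps}\label{cusps}
Let $F$ be totally real of degree $g$ with ring of integers $\Oh$. Let $n\geq3$ and
$K=\Q(\mu_n)$. Let $S/K$ be a geometrically connected component of the Hilbert
modular variety of level $n$ of \cite[1.2]{K}, and $j:S\to\overline S$ its
Baily--Borel compactification. Let $\K$ be the completion of
$\bigcup_bK((\varpi^{1/b}))$. Its absolute Galois group is $G_K$.

A cusp $i:\infty\to\overline S$ determines invertible $\Oh$-modules $L$ and $Y$, and
an open orthant $C\subset N_\R$, where $N:=n\Hom_\Oh(Y,L)$. Every ideal class occurs
as $L$ for some cusp. We identify $Y$ with a fractional ideal and put
\[
T:=L\otimes\Gm,\qquad
\widetilde B:=\val^{-1}(C)\subset(N\otimes\Gm)^\an_\K .
\]
A point $q\in\widetilde B$ defines a homomorphism $\frac1nY\to T$ and an isomorphism
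$\val(q):Y_\R\to L_\R$. The group $U_n$ of units $u\equiv1\bmod n$ acts on $L,Y,N$ by
$u,u^{-1},u^2$. By the description of the boundary in \cite[\S\S4--5]{R}, the
quotient $\widetilde B/U_n$ is the tube of $\infty$ in $\overline S{}^\an_\K$ with
$\infty$ removed, and the universal abelian scheme over it is $T/q(Y)$.

For an $\ell$-adic local system $V$ on $S$ one has
\[
H^*(\infty,i^*Rj_*V)\cong H^*(\widetilde B/U_n,V).
\]
Indeed, analytification commutes with $Rj_*$ \cite[\S7.5]{Be1}, and the geometric
cohomology of a tube is the stalk of the nearby cycles \cite[Cor.~3.5]{Be2}. In the
constant family $\overline S\times K[[\varpi]]$ the nearby cycles of $Rj_*V$ are
$Rj_*V$ itself.

Fix a subgroup $\Gamma\subset U_n$ of finite index which consists of totally positive
units, and put $B:=\widetilde B/\Gamma$. The index can be taken to be a power of $2$.
Passing to $B$ then loses nothing if $\ell$ is odd or the coefficients are rational.
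The Kummer coverings of $N\otimes\Gm$ give a covering of $B$ with group
\[
\Gh:=\Gh_0\rtimes\Gamma,\qquad \Gh_0:=N_\ell(1)\rtimes G_K .
\]
Since $C$ is contractible, lemma \ref{fibres} shows that $H^*(B,V)=H^*(\Gh,V)$ for
$\Gh$-modules $V$. The Tate module is
\[
H=W\oplus Y_\ell,\qquad W:=L_\ell(1),
\]
and $\eta\in N_\ell(1)$ acts by $(h,y)\mapsto(h+\eta y,y)$. An $n$-torsion section
$x$ has an image $\bar x\in\frac1nY/Y$, which is zero exactly if $x\in T[n]$.

\subsection{The degeneration map}
\begin{defn}
The {\em degeneration} of ${}_c\Eis(x)$ at $\infty$ is its pull-back to $B$,
\[
\Eis_\infty(x)\in H^{2g-1}(\Gh,\Z_\ell[[x+H]](g)).
\]
\end{defn}
Fix orientations of $L$, $Y$, $N$ and $\Gamma\cong\Z^{g-1}$. The residue of
\cite[1.5.2]{K} forgets the Galois group:
\[
\res:H^{2g-1}(\Gh,V(g))\to H^{2g-1}(N_\ell(1)\rtimes\Gamma,V(g))
=V_{N_\ell(1)\rtimes\Gamma}.
\]
For $V=\Sym^mH_{\Q_\ell}$ the target is $(\Sym^mY_{\Q_\ell})_\Gamma$. It is zero
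unless $m=gk$, and then we identify it with $\Q_\ell$ by $y^m/m!\mapsto\Nm(y)^k$.

As $\Gamma$ has cohomological dimension $g-1$, there is also an edge map
\[
\Gys:H^b(\Gh_0,V)\to H^b(\Gh_0,V)_\Gamma=H^{g-1}(\Gamma,H^b(\Gh_0,V))
\to H^{b+g-1}(\Gh,V).
\]
It is functorial for morphisms in the derived category of $\Gh$-modules. One such
morphism is the {\em Koszul class}
\[
\theta:\Z_\ell[[\bar x+Y_\ell]]\to\Z_\ell[[x+H]](g)[g],
\]
which is defined in \ref{koszul} by group cohomology alone.

\subsection{Partial zeta functions and cyclotomic symbols}
For $\bar x\in Y_\Q/Y$ fixed by $\Gamma$, let $\zeta(\bar x,s)$ be the continuation
of $\sum\Nm(y)^{-s}$, where $y$ runs through the totally positive elements of
$\bar x+Y$ modulo $\Gamma$.

The Kummer classes of $1-z^{-1}$ on the coverings $[\ell^s]:\Gm\to\Gm$ are norm
compatible. They define
\[
\cyc\in H^1(\Gm\setminus1,\Log_\Gm(1)),
\]
whose moments at roots of unity are the elements of Soul\'e and Deligne \cite{K2}.

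Fix a closed orthant $Z\subset L_\R$ for the decomposition given by the real
embeddings of $F$. Any element of $C$ identifies $Z$ with an orthant of $Y_\R$,
again called $Z$. For an $n$-torsion section $x\neq0$ we define a class
$\sigma(x)$. It is zero if $\bar x\neq0$ or $g\geq3$. In the remaining cases it lies
in $H^g(K,\Z_\ell[[x+W]](g))$ and is given as follows.
\begin{itemize}
\item For $g=1$, identify $T$ with $\Gm$ so that $Z=\R_{\geq0}$, and put
$\sigma(x):=x^*\cyc$.
\item For $g=2$, let $\epsilon$ be the positive generator of $\Gamma$. Choose
primitive vectors $\nu_0,\dots,\nu_e=\epsilon\nu_0$ in $L\cap Z$, with consecutive
ones independent, such that $x$ lies on none of the curves $T_i:=\nu_i(\Gm)$. This is
possible, for instance with $e=1$. Let $\phi_i:\mathbb G_m^2\to T$ be the isogeny
$(z,z')\mapsto\nu_i(z)\nu_{i+1}(z')$. Put
\[
\kappa_i:=\phi_{i*}(\cyc\times\cyc)\in H^2(T\setminus(T_i\cup T_{i+1}),\Log_T(2)),
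\qquad \sigma(x):=\sum_{i=0}^{e-1}x^*\kappa_i .
\]
\end{itemize}
Suppose that $g=2$ and $\det(\nu_i,\nu_{i+1})=1$ for all $i$, as in Hirzebruch's
resolution of the cusp. Write $x=\lambda\otimes\xi$, with $\xi$ a primitive $n$-th
root of unity, and $u_i:=\det(\nu_i,\lambda)\in\Z/n$. Then
$\phi_i^{-1}(x)=(\xi^{-u_{i+1}},\xi^{u_i})$, so $\mom^0\sigma(x)$ is the Galois
symbol
\begin{equation}\label{symbols}
\mom^0\sigma(x)=\sum_{i=0}^{e-1}\{1-\xi^{u_{i+1}},\,1-\xi^{-u_i}\}
\in H^2(K,\Z_\ell(2)).
\end{equation}
We regard $\sigma(x)$ as an element of $H^g(\Gh_0,\Z_\ell[[x+H]](g))$ by inflation
and the inclusion $x+W\subset x+H$.

\subsection{The main theorem}
\begin{thm}\label{main}
Let $x\neq0$ be an $n$-torsion section and let $c>1$ be prime to $\ell n$. Let
$\mu\in\Z_\ell[[\bar x+Y_\ell]]$ be the value at $\bar x$ of the topological
polylogarithm of $Y_\R/Y$, as defined in \ref{step1}. It depends on $x$ only through
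$\bar x$, and
\begin{equation}\label{moments}
\int\Nm(y)^j\,d\mu=\pm\bigl(c^{2g}\zeta(\bar x,-j)-c^{g-gj}\zeta(c\bar x,-j)\bigr)
\qquad(j\geq1).
\end{equation}
In $H^{2g-1}(\Gh,\Z_\ell[[x+H]](g))$ one has
\[
\Eis_\infty(x)=\Gys\Bigl(\theta(\mu)\pm
\bigl(c^{2g}\sigma(x)-[c]^{-1}\sigma(cx)\bigr)\Bigr).
\]
\end{thm}
Forgetting the Galois action and taking moments gives back the residue formula.
\begin{cor}\label{residue}
For $k\geq0$,
\[
\res\mom^{gk}\Eis_\infty(x)=\pm\frac{n^g}{\Nm Y}
\bigl(c^{2g}\zeta(\bar x,-k-1)-c^{-gk}\zeta(c\bar x,-k-1)\bigr).
\]
\end{cor}
\rem In the version of \cite{K} dated December 2005, theorem 1.7.1 has the argument
$-k$. It should be $-k-1$, as the formula with the Bernoulli polynomial $B_{k+2}$ for
$g=1$ confirms \cite{BL,K2}. The square used in \cite[3.2.3]{K} is not Cartesian, and
integration over $N$ contributes the additional factor $\Nm(y)$ found in
\ref{step4}. From \cite{K} we use only the computation on the real torus, which is
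not affected.

\medskip
In view of (\ref{compare}), the next corollary answers the question of \cite{K}.
\begin{cor}\label{question}
Let $g\geq2$ and $m\geq0$. A $\Q_\ell$-linear combination of the classes
$\mom^m\Eis_\infty(x)$ whose residue vanishes is zero in
$H^{2g-1}(\Gh,\Sym^mH_{\Q_\ell}(g))$. In particular all these classes vanish if
$g\nmid m$.
\end{cor}
This fails with integral coefficients.
\begin{cor}\label{example}
Let $n=p$ be an odd prime and let $\ell$ be odd.
\begin{itemize}
\item[i)] Let $u_0,u_1,u_2\in\F_p^*$. For infinitely many real quadratic fields there
are a cusp, a group $\Gamma$ and a point $x\in T[p]$ with
\[
\mom^0\sigma(x)=-\Bigl\{\frac{1-\xi^{u_0}}{1-\xi^{u_2}},\,
\frac{1-\xi^{u_1}}{1-\xi^{u_2}}\Bigr\}.
\]
\item[ii)] Let $p=\ell=37$. For infinitely many real quadratic fields there are a
cusp $\infty$ and a $p$-torsion section $x$ such that
\[
\mom^0\bigl({}_2\Eis(x)-{}_2\Eis(2x)\bigr)\in H^3(S,\Z_{37}(2))
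\]
has residue zero at $\infty$, but non-zero image in
$H^3(\infty,i^*Rj_*\Z_{37}(2))$.
\end{itemize}
\end{cor}

\section{Polylogarithms of degenerating abelian schemes}

\subsection{Uniformization}
In this section $\K$ is any complete non-archimedean field with $\ell$ invertible in
its residue field, and $B$ is any connected paracompact $\K$-analytic space. Let
$\pi:A\to B$ be a smooth proper family of abelian varieties of dimension $g$, with a
uniformization of toric rank $r\geq1$. By this we mean an exact sequence
\[
0\to Y\to G\to A\to0
\]
of analytic groups over $B$ and a continuous map $v:|G|\to Y_\R$ over $|B|$. Here $Y$
is a local system of lattices of rank $r$ on the topological space $|B|$. On each
geometric fibre these data are required to be Raynaud's uniformization \cite{BoL}.
Thus $G$ is there an extension of an abelian variety $A_0$ with good reduction by a
torus of dimension $r$, and $v$ is the valuation homomorphism, normalized to be the
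identity on $Y$.

The map $v$ induces
\[
\tau:|A|\to\Th:=Y_\R/Y .
\]
The Tate modules $W$ of $G$ and $H$ of $A$ form an exact sequence
$0\to W\to H\to Y_\ell\to0$, and $W$ has rank $w:=2g-r$. The sheaves $\Log_G$ and
$\Log_\Th$ are defined in the same way as $\Log_A$. There are natural maps
$\iota:\Log_G\to\Log_A$ on $G$ and $\tau_*:\Log_A\to\tau^*\Log_\Th$ on $A$.

For a function $\bar\alpha$ of degree zero on $\Th[c]$, the topological polylogarithm
\cite[2.2]{K}, \cite{BKL} is the unique class
\[
\pol_{\Th,\bar\alpha}\in H^{r-1}(\Th\setminus\Th[c],\Log_\Th\otimes\det Y)
\]
with residue $\bar\alpha$.

\subsection{Cohomology of the fibres of $\tau$}
The first lemma involves only $G$. It applies in particular to a torus with $v=\val$.
\begin{lemma}\label{fibres}
Let $B$ be a geometric point and let $V$ be a finite $\ell$-primary $W$-module, viewed
as a sheaf on $G$. Then $Rv_*V$ is constant with stalk $R\Gamma(W,V)$, and
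$H^*(v^{-1}(y),V)=H^*(W,V)$ for every $y$.
\end{lemma}
\begin{proof}
By d\'evissage let $V=\Z/\ell$. As $G$ is the analytification of a semi-abelian
variety, $H^*(G,V)=H^*(W,V)$. Let $\Omega$ be an open box in the coordinates given by
a basis of characters. The geometric fibres of $v^{-1}(\Omega)\to A_0$ are products of
open annuli, and the inclusion of an open annulus in $\Gm$ is an isomorphism on
$H^*_c$. The K\"unneth formula and base change give
$H^*_c(v^{-1}\Omega,V)\cong H_c^*(G,V)$. By duality
$H^*(G,V)\cong H^*(v^{-1}\Omega,V)$. Boxes form a basis of the topology, which proves
the first claim. The second follows because $v$ is proper.
\end{proof}

\begin{lemma}\label{supports}
Let $\bar D=\Th[c]$ or $\bar D=0$. The groups
\[
H^i_{\tau^{-1}\bar D}(A,\Log_A(g)),\qquad H^i_{v^{-1}(0)}(G,\Log_G(g)),\qquad
H^i(A,\Log_A(g))
\]
vanish for $i<2g$. For $i=2g$ they are $H^0(\bar D,\Log_\Th)$, $\Z_\ell$ and $\Z_\ell$
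respectively. The cycle class of a function $\alpha$ on the $c$-torsion points in the
support is $\tau_*\alpha$ in the first case and $\deg\alpha$ in the other two.
\end{lemma}
\begin{proof}
Fix $\Lambda=\Z/\ell^b$ and put $\Lh_s=[\ell^s]_*\Lambda$. These sheaves are
self-dual, and the traces are dual to the inclusions $\Lh_s\subset\Lh_{s+1}$. For a
closed subset $\Zh\subset|A|$, Poincar\'e duality \cite[7.3.1]{Be1} reads
\[
R\pi_*R\underline\Gamma_\Zh\Lh_s(g)[2g]\cong
R\underline{\Hom}\bigl(R\pi_!(\Lh_s|_\Zh),\Lambda\bigr).
\]
Take $\Zh=\tau^{-1}\bar D$. By base change \cite[5.3.1]{Be1} and lemma \ref{fibres},
each point of $\bar D$ contributes
\[
H^i(W,\Lambda[H/\ell^s])=\Lambda[Y/\ell^s]\otimes H^i(\ell^sW,\Lambda)
\]
to the stalk of $R^i\pi_!$. This is zero for $i>w$, and for $i>0$ the transition map
from $s$ to $s+b$ is zero. So the left side is essentially concentrated in degree
$0$, where it is dual to $R^0\pi_!$. The latter is the locally free direct image of
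$[\ell^s]_*\Lambda$ from $\bar D$. This gives the first group. The cycle class is
dual to the restriction of sections to the torsion points, hence equal to $\tau_*$.

In the other two cases the stalks are $H^i(\ell^sW,\Lambda)$ and
$H^i(\ell^sH,\Lambda)$, and the argument is the same.
\end{proof}

\subsection{The Koszul class}\label{koszul}
Let $Q\subset\mathrm{GL}(H)$ be the stabilizer of $W$. The group $\Pi=H\rtimes Q$ acts
on $H$ by affine maps. The $\ell$-power division points define a $\Pi$-torsor on $A$,
which turns $\Z_\ell[[H]]$ into $\Log_A$ and $\Z_\ell[[Y_\ell]]$ into
$\tau^*\Log_\Th$.

The subgroup $W\subset\Pi$ is normal. The corestriction from $\ell^{s+1}W$ to
$\ell^sW$ is multiplication by $\ell^{w-i}$ on $H^i$, in the natural bases. Hence
$R\Gamma(W,\Z_\ell[[H]]\otimes\det W)$ is $\Z_\ell[[Y_\ell]]$ placed in degree $w$.
\begin{defn}
The {\em Koszul class} is the morphism
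\[
\theta:\Z_\ell[[Y_\ell]]\cong R\Gamma(W,\Z_\ell[[H]]\otimes\det W)[w]
\to\Z_\ell[[H]]\otimes\det W[w]
\]
in the derived category of $\Pi$-modules. The induced morphism
$\tau^*\Log_\Th\to\Log_A\otimes\det W[w]$ on $A$ is also called $\theta$.
\end{defn}
The same construction with $W$ in place of $H$ gives
$\theta_G\in H^w(G,\Log_G\otimes\det W)$. On $G$ the sheaf $\tau^*\Log_\Th$ has a
canonical section $1$, and by functoriality
\begin{equation}\label{thetaone}
\theta(1)=\iota\,\theta_G .
\end{equation}

\begin{lemma}\label{normal}
There is an isomorphism $\det W\otimes\det Y\cong\Z_\ell(g)$ with the following
properties, in the identifications of lemma \ref{supports}.
\begin{itemize}
\item[i)] If $\omega\in H^{r-1}(\Th\setminus\bar D,\Log_\Th\otimes\det Y)$ has residue
$\beta$, then $\theta\tau^*\omega$ has boundary $\beta$.
\item[ii)] If $\rho\in H^{r-1}(Y_\R\setminus0,\det Y_\ell)$ has residue
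$a\in\Z_\ell$, then $\theta_Gv^*\rho$ has boundary $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $[W]\in H^w(W,\det W)$ be the fundamental class and $[y]$ the class of a point of
$Y_\R$. The trace $t:=\Tr(v^*[y]\cup[W])$, formed in $H^{2g}_c$ of the fibres of $G$,
is a section of $\det W\otimes\det Y(-g)$ which does not depend on $y$. It is a
generator, since on a geometric fibre
\[
H^{2g}_{v^{-1}(y)}(G,\Z/\ell^s)=H^r_y(Y_\R,R^wv_*\Z/\ell^s)
\]
by lemma \ref{fibres}.

The boundaries are sections of local systems, so we can compute them on a geometric
fibre. There the boundary of $\theta\tau^*\omega$ over a point of $\bar D$ with lift
$y$ is $\pm v^*[y]\cup\theta(\beta)$. By the definition of $\theta$, pairing
$\theta(\beta)$ with a locally constant function $f$ on $Y_\ell$ gives
$\beta(f)[W]$. The boundary is therefore $\pm t\beta$. In the same way the boundary in
ii) is $\pm ta$, with the same sign. We take the isomorphism given by $\pm t$.
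\end{proof}

\subsection{The decomposition of the polylogarithm}
Let $\alpha$ be any locally constant function of degree zero on $A[c]$. Put
$\bar\alpha=\tau_*\alpha$ and $\alpha_0=\alpha|_{G[c]}$, and let
$a=\deg\alpha_0=\bar\alpha(0)$. Choose a bundle $\Omega\subset Y_\R$ of open balls
around $0$ which embeds in $\Th$ and meets $\Th[c]$ only in $0$. We identify
$\tau^{-1}\Omega$ with $v^{-1}\Omega$.

Choose a class $\rho\in H^{r-1}(Y_\R\setminus0,\det Y_\ell)$ with residue $a$. Such a
class always exists: restrict the augmentation of $\pol_{\Th,\bar\alpha}$ to
$\Omega\setminus0$. If $a=0$ one can take $\rho=0$. The class
$\pol_{\Th,\bar\alpha}-\rho\cdot1$ has no residue at $0$, so it extends uniquely to
\[
\pol^\rho_{\Th,\bar\alpha}\in H^{r-1}(\Omega,\Log_\Th\otimes\det Y).
\]
\begin{thm}\label{decomp}
There is a unique class
$\pol^\rho_{G,\alpha_0}\in H^{2g-1}(G\setminus G[c],\Log_G(g))$ with residue
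$\alpha_0$ whose restriction to $G\setminus v^{-1}(0)$ is $\theta_Gv^*\rho$. One has
\[
\pol_{A,\alpha}=
\begin{cases}
\theta\tau^*\pol_{\Th,\bar\alpha}&\text{on }A\setminus\tau^{-1}\Th[c],\\[2pt]
\theta\tau^*\pol^\rho_{\Th,\bar\alpha}+\iota\pol^\rho_{G,\alpha_0}
&\text{on }\tau^{-1}\Omega\setminus G[c].
\end{cases}
\]
\end{thm}
\begin{proof}
On $A\setminus\tau^{-1}\Th[c]$ both sides have boundary $\bar\alpha$, by lemmas
\ref{supports} and \ref{normal}. They agree because $H^{2g-1}(A,\Log_A(g))=0$.

Put $\Zh=v^{-1}(0)$ and let $X\subset G$ be an open neighbourhood of $\Zh$. Comparing
the localization triangles for $G[c]\subset\Zh\subset X$ gives an exact sequence
\[
H^{2g-1}_\Zh(X)\to H^{2g-1}(X\setminus G[c])\to
H^{2g-1}(X\setminus\Zh)\oplus H^{2g}_{G[c]}(X)\to H^{2g}_\Zh(X).
\]
With coefficients $\Log_G(g)$ or $\Log_A(g)$ the first term vanishes, by lemma
\ref{supports} and excision.

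Take $X=G$ and coefficients $\Log_G(g)$. Both $\theta_Gv^*\rho$ and $\alpha_0$ map to
$a$ in the last term. This gives the existence and uniqueness of
$\pol^\rho_{G,\alpha_0}$.

Now take $X=v^{-1}\Omega$ and coefficients $\Log_A(g)$. The two sides of the second
formula have the same residue $\alpha_0$. On $X\setminus\Zh$ the right side is
\[
\theta\tau^*(\pol_{\Th,\bar\alpha}-\rho\cdot1)+\iota\,\theta_Gv^*\rho
=\theta\tau^*\pol_{\Th,\bar\alpha}
\]
by (\ref{thetaone}), and this equals $\pol_{A,\alpha}$ by the first formula. Hence the
two sides agree.
\end{proof}
A torsion section $x\neq0$ of order prime to $c$ lies in the first open set if
$\tau(x)\neq0$, and in the second otherwise. So the theorem computes every class
${}_c\Eis(x)$.

\section{Proof of the main theorem}
We return to the notation of section 1. Thus $G=(T\times\widetilde B)/\Gamma$, $r=w=g$
and $v=\val(q)^{-1}\circ\val$. For $\alpha=\alpha_c$ one has
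\[
\bar\alpha=c^{2g}(0)-c^g\,\Th[c],\qquad \alpha_0=c^{2g}(1)-T[c],\qquad a=c^{2g}-c^g .
\]
The complement of $Z$ in $Y_\R$ is contractible, so cohomology with supports in $Z$
vanishes. Hence there is a unique $\Gamma$-equivariant class $\rho_Z$ on
$Y_\R\setminus0$ with supports in $Z\setminus0$ and residue $1$. We apply theorem
\ref{decomp} with $\rho=a\rho_Z$.

\subsection{1. Step: The topological term}\label{step1}
The bundle $\Th$, its polylogarithm and $\rho$ are pulled back from $C/\Gamma$, which
is a classifying space for $\Gamma$. We choose $\Omega$ over $C/\Gamma$ as well. Take
$\bar x^*\pol_{\Th,\bar\alpha}$ if $\bar x\neq0$, and
$0^*\pol^\rho_{\Th,\bar\alpha}$ if $\bar x=0$. This is an element of
\[
H^{g-1}(\Gamma,\Z_\ell[[\bar x+Y_\ell]])=\Z_\ell[[\bar x+Y_\ell]]_\Gamma ,
\]
and $\mu$ is by definition a representative of it. Its pull-back to $B$ is
$\Gys(\mu)$, so the first term of theorem \ref{decomp} contributes
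$\theta\Gys(\mu)=\Gys\theta(\mu)$.

For the moments we use Nori's computation \cite{N} together with Siegel's functional
equation, in the form given in \cite[1.6.2 and 3.4.1]{K} (see also \cite{BKL}). It
states that if $\Gamma$ fixes $\bar x$ and every point of $\Th[c]$, and
$\bar x\notin\Th[c]$, then
\[
\int\Nm(y)^j\,d\mu=\pm\sum_{d\in\Th[c]}\bar\alpha(d)\,\zeta(\bar x-d,-j)
\qquad(j\geq1).
\]
Shrinking $\Gamma$ multiplies both sides of (\ref{moments}) by the index, so we may
shrink it freely. Since
$\sum_d\zeta(\bar x-d,-j)=c^{-gj}\zeta(c\bar x,-j)$, we obtain (\ref{moments}) for all
$\bar x\neq0$ of order prime to $c$.

For $\bar x=0$ choose $b>1$ prime to $c$. The trace along $[b]$ fixes
$\pol_{\Th,\bar\alpha}$, because it fixes its residue. Its branch at $0$ fixes
$\rho_Z\cdot1$. So the left side $f(\bar x)$ of (\ref{moments}) satisfies
\[
f(0)=b^{gj}\sum_{b\bar x=0}f(\bar x).
\]
The right side satisfies the same relation. As $b^{gj}\neq1$, the two sides also agree
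at $0$.

If $\bar x\neq0$ there is no second term, and theorem \ref{main} is proved. In the
next two steps we assume $x\in T[n]$.

\subsection{2. Step: The toric term}
We work $\Gamma$-equivariantly on $T^\an$ over $\K$. The statements about $G$ in
lemmas \ref{supports} and \ref{normal} hold there with the same proofs. Put
$\Zh=\val^{-1}(Z)$. By lemma \ref{fibres},
\[
H^*_\Zh(T^\an,\Log_T(g))=0 .
\]
Hence there is a unique equivariant class
\[
\Ph\in H^{2g-1}_{\Zh\setminus1}(T^\an\setminus1,\Log_T(g))
\]
with residue $1$. The class $c^{2g}\Ph-[c]^{-1}[c]^*\Ph$ has residue $\alpha_0$. Here
$[c]^{-1}$ is the inverse of $\Log_T\cong[c]^*\Log_T$. On the complement of
$\val^{-1}(0)$, this class and $a\,\theta_T\val^*\rho_Z$ both have supports in $\Zh$
and boundary $a$. By the same vanishing they are equal there.

The isomorphisms $\val(q)$ preserve $Z$, so $v^*\rho_Z=\val^*\rho_Z$. The uniqueness
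in theorem \ref{decomp} now shows that $\pol^\rho_{G,\alpha_0}$ is the pull-back of
$c^{2g}\Ph-[c]^{-1}[c]^*\Ph$. It remains to prove
\begin{equation}\label{toric}
x^*\Ph=\pm\Gys\sigma(x)\quad\text{in }
H^{2g-1}(G_K\times\Gamma,\Z_\ell[[x+W]](g)).
\end{equation}

The field $K$ is totally imaginary, so $G_K\times\Gamma$ has cohomological dimension
$g+1$. The transition maps of our coefficients are surjective, hence so are those on
$H^{g+1}$, and continuous cohomology also vanishes above degree $g+1$. For $g\geq3$ we
have $2g-1>g+1$, which proves (\ref{toric}).

For $g=1$, the function $1-z^{-1}$ has $\ell$-power roots on $|z|>1$, given by the
binomial series. So $\cyc$ lifts to a class with supports in $|z|\leq1$. It has
residue $1$ and is therefore $\Ph$. From now on $\cyc$ denotes this lift.

\subsection{3. Step: Real quadratic fields}
Let $g=2$. All cohomology in this step has coefficients $\Log_T(2)$. The classes
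\[
\gamma_i:=\nu_{i*}\cyc\in H^3_{\Zh\cap T_i}(T^\an\setminus1)
\]
have residue $1$ at the origin, and $\gamma_e=\epsilon\gamma_0$. Since $\nu_i$ and
$\nu_{i+1}$ lie in $Z$, the class $\kappa_i$ has supports in $\Zh$. The boundary of
$\cyc\times\cyc$ on $\mathbb G_m^2\setminus(1,1)$ is the difference of the direct
images of $\cyc$ from the two axes. Applying $\phi_{i*}$, we find
\[
\partial\kappa_i=\pm(\gamma_{i+1}-\gamma_i)\quad\text{in }
H^3_{\Zh\cap(T_i\cup T_{i+1})}(T^\an\setminus1),
\]
with a sign independent of $i$.

Choose an equivariant injective resolution of $\Log_T(2)$. Let $I^\bullet$ be the
complex of its sections over $T^\an\setminus1$ with supports in $\Zh$. For $i<e$
represent $\gamma_i$ by a cocycle $\tilde\gamma_i\in I^3$ supported on $T_i$, and put
$\tilde\gamma_e=\epsilon\tilde\gamma_0$. By flabbiness a cocycle representing
$\pm\kappa_i$ extends to a cochain $h_i\in I^2$. After changing $h_i$ by a cochain
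supported on $T_i\cup T_{i+1}$, we have
$dh_i=\tilde\gamma_{i+1}-\tilde\gamma_i$. Thus
\[
d\Bigl(\sum_ih_i\Bigr)=(\epsilon-1)\tilde\gamma_0 .
\]

Equivariant cohomology for $\Gamma=\epsilon^\Z$ is computed by the shifted cone of
$\epsilon-1$ on $I^\bullet$, and $(\tilde\gamma_0,\sum h_i)$ is a cocycle in this
cone. It has residue $1$, so it represents $\Ph$. As $x$ lies on no $T_i$, we have
$x^*\tilde\gamma_0=0$, and $x^*h_i$ represents $\pm x^*\kappa_i$. This is
(\ref{toric}), and theorem \ref{main} is proved. \qed

\subsection{4. Step: The residue and the rational classes}\label{step4}
\begin{proof}[Proof of corollary \ref{residue}]
On $H^g(\Gh_0,V(g))$ the map $\res\circ\Gys$ is, up to sign, restriction to
$N_\ell(1)$ followed by passage to $\Gamma$-coinvariants. It kills $\sigma(x)$, which
is inflated from $G_K$.

Restrict $\theta$ to $N_\ell(1)$ and project the coefficients to
$\Z_\ell[[\bar x+Y_\ell]]$. This gives a continuous endomorphism of
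$\Z_\ell[[\bar x+Y_\ell]]$, which we evaluate on a Dirac measure $\delta_y$. The fibre
of $x+H$ over $y$ is a $W$-torsor, on which $N_\ell(1)$ acts through the translations
$\eta\mapsto\eta y$. As in (\ref{thetaone}), $\theta(\delta_y)$ is the Koszul class of
this torsor. Its augmentation is the pull-back of $[W]$ along $\eta\mapsto\eta y$,
that is, the determinant
\[
\Delta(y)=\det(N\xrightarrow{\,y\,}L)=\pm n^g\Nm(y)/\Nm Y .
\]
Here we used that for a torus the isomorphism of lemma \ref{normal} is the one given
by the orientations, up to sign. By the K\"unneth formula it suffices to see this for
$\Gm$. There it holds because the Kummer class of $1-z^{-1}$ is trivial on $|z|>1$ and
is geometrically that of $z^{-1}$ on $|z|<1$.

Dirac measures span a dense subspace, so the endomorphism is multiplication by
$\pm\Delta$. Therefore
\begin{equation}\label{resmu}
\res\mom^{gk}\Eis_\infty(x)=\pm\int\Nm(y)^k\Delta(y)\,d\mu ,
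\end{equation}
and the corollary follows from (\ref{moments}) with $j=k+1$.
\end{proof}

\begin{proof}[Proof of corollary \ref{question}]
Put $V=\Sym^mH_{\Q_\ell}$. For $g\geq3$ we have $\sigma(x)=0$. For $g=2$ the
definition of $\sigma(x)$ makes sense over $\Oh_K[1/D]$ for a suitable integer $D$.
So $\mom^m\sigma(x)$ comes from
\[
H^2(\Oh_K[1/D],\Q_\ell(m+2))\otimes\Sym^mL ,
\]
which is zero by Soul\'e's theorem \cite{So} (see \cite{DF} for $\ell=2$). Only the
terms $\theta(\mu)$ remain.

The group $\Gh_0$ acts on $x+H$ through
$\Gh'=N_\ell(1)\rtimes\Gal(K(\mu_{\ell^\infty})/K)$. Hence $\mom^m\theta(\mu)$ comes
from $H^g(\Gh',V(g))$. The Galois group acts on $H^b(N_\ell(1),V(g))$ by powers of the
cyclotomic character with exponent at least $g-b$. For $b<g$ these have no cohomology,
so
\[
H^g(\Gh',V(g))=H^g(N_\ell(1),V(g))=\Sym^mY_{\Q_\ell}.
\]
On this group $\Gys$ factors through $(\Sym^mY_{\Q_\ell})_\Gamma$, and there
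$\res\circ\Gys$ is the identity up to sign. So $\res$ is injective on a subspace which
contains all the classes $\mom^m\Eis_\infty(x)$.
\end{proof}

\subsection{5. Step: Non-vanishing of the symbols}
We prove corollary \ref{example}. Put $\Phi(u,u')=\{1-\xi^u,1-\xi^{u'}\}$ for
$u,u'\in\F_p^*$. The Steinberg relation gives $\{\xi,1-\xi^u\}=0$ for all $u$, and
symbols with an entry $-1$ vanish because $\ell$ is odd. So (\ref{symbols}) becomes
$-\sum\Phi(u_i,u_{i+1})$, and the symbol in i) is
\begin{equation}\label{triangle}
\Bigl\{\frac{1-\xi^{u_0}}{1-\xi^{u_2}},\,\frac{1-\xi^{u_1}}{1-\xi^{u_2}}\Bigr\}
=\Phi(u_0,u_1)+\Phi(u_1,u_2)+\Phi(u_2,u_0).
\end{equation}

\begin{proof}[Proof of i)]
We first extend $u_0,u_1,u_2$ to a sequence in $\F_p^*$ of period $e$ with
$\sum_{i=0}^{e-1}1/(u_iu_{i+1})=0$. If $u_0+u_1+u_2=0$, take $e=3$. Otherwise take
$e=5$ and $u_3=u_0$, and solve the condition for $u_4$. In both cases
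$\sum\Phi(u_i,u_{i+1})$ is the right side of (\ref{triangle}).

Choose periodic integers $b_i\geq3$ with $b_iu_i\equiv u_{i-1}+u_{i+1}\bmod p$. Let
$\nu_0,\nu_1$ be the standard basis of $\Z^2$, and define $\nu_i$ by
$\nu_{i-1}+\nu_{i+1}=b_i\nu_i$. The shift $\nu_i\mapsto\nu_{i+e}$ has the matrix
\[
E=\begin{pmatrix}0&-1\\1&b_1\end{pmatrix}\cdots
\begin{pmatrix}0&-1\\1&b_e\end{pmatrix}.
\]
It has trace $>2$, and all $\nu_i$ lie in one quadrant bounded by its eigenlines
\cite[\S2]{H}. Modulo $p$ the recursion has the independent solutions $u_i$ and
$u_i\sum_{0\leq j<i}1/(u_ju_{j+1})$. Both are periodic, so $E=1+pM$ with $M$ integral.
From $\det E=1$ we get $\Tr E=2+p^2t$ with $t\in\Z$, and $\Z[M]$ has discriminant
$t(p^2t+4)$.

We now make this discriminant squarefree. Replacing $b_1$ by $b_1+pb$ changes
$E_{21}/p>0$ into $E_{21}/p+b|E_{11}|$. These two integers are coprime, so by
Dirichlet's theorem we may assume that $E_{21}/p$ is a prime $p'>p$. Replacing $b_e$
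by $b_e+pb$ then changes $t$ into $t+p'b$. The two linear forms $t+p'b$ and
$p^2(t+p'b)+4$ in $b$ have no common odd prime factor. Modulo the square of an odd
prime other than $p'$, at most two values of $b$ make one of them vanish. Modulo $p'$,
at most one value of $b$ makes one of them divisible by $p'^2$. By the elementary
squarefree sieve, both are odd and squarefree for infinitely many $b\geq0$.

For such $b$, the ring $\Z[M]$ is the ring of integers of a real quadratic field $F$,
and infinitely many fields occur. The lattice $\Z^2$ is an invertible $\Oh$-module, so
it is isomorphic to $L$ for some cusp. The element $E$ is a totally positive unit
congruent to $1$ modulo $p$. Take $\epsilon=E$, and let $Z$ be the quadrant containing
the $\nu_i$. Choose $\lambda\in L/p$ with $\det(\nu_i,\lambda)=u_i$ for $i=0,1$. The
recursion gives this for all $i$, and $x=\lambda\otimes\xi$ has the required symbol.
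\end{proof}

\begin{proof}[Proof of ii)]
Let $p=\ell=37$. We use two results of McCallum and Sharifi \cite[\S\S3,\,5,\,7]{MS}.
The group $K_2(\Z[\xi,1/p])/p$ has order $p$, and $\xi\mapsto\xi^u$ acts on it by
$u^{2-32}=u^6$. Moreover, it is generated by symbols of cyclotomic $p$-units, so
$\Phi$ is not identically zero in it.

We claim that (\ref{triangle}) is non-zero in this group for some triple. Suppose not.
Summing over $u_2$ gives $\Phi(u,u')=f(u')-f(u)$, where
$f(u)=\{1-\xi^u,p\}=u^6f(1)$. The identity
\[
1-\xi(1-\xi)=\frac{(1-\xi^6)(1-\xi)}{(1-\xi^2)(1-\xi^3)}
\]
and the Steinberg relation give $\Phi(1,6)=\Phi(1,2)+\Phi(1,3)$. This says
$(2^6-1)(3^6-1)f(1)=0$. As $63\cdot728$ is prime to $37$, we get $\Phi=0$, a
contradiction.

Apply i) to such a triple. The points $x$ and $2x$ both lie in $T[p]$, so they have
the same measure $\mu$. By (\ref{resmu}) the class in ii) has residue zero.

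Restrict its degeneration to $G_K\times\Gamma$ and take the cap product with the
fundamental class of $\Gamma$. Up to sign, the result is the restriction to $G_K$ of
the argument of $\Gys$ in theorem \ref{main}. The terms $\theta(\mu)$ are then
inflated from $H^2$ of $\Gal(K(\mu_{p^\infty})/K)\cong\Z_p$, so they vanish. What
remains is
\[
\pm\mom^0\bigl(16\sigma(x)-17\sigma(2x)+\sigma(4x)\bigr).
\]
This is the Galois symbol of an element of $K_2(\Z[\xi,1/p])$ which modulo $p$ is
$\pm(16-2^6)(1-2^6)$ times (\ref{triangle}), and so is non-zero. The group
$K_2(\Z[\xi,1/p])$ is a finite subgroup of $K_2(K)$. By Tate's theorem \cite[5.4]{T}
the $p$-primary part of $K_2(K)$ injects into $H^2(K,\Z_p(2))$. Hence the degeneration
is non-zero.
\end{proof}

\begin{thebibliography}{BKL}
\bibitem[BB]{BB} K. Bannai, H. Bekki, K. Hagihara, T. Ohshita, K. Yamada,
S. Yamamoto, The Hodge realization of the polylogarithm and the Shintani generating
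class for totally real fields, Adv. Math. (2024).
\bibitem[BKL]{BKL} A. Beilinson, G. Kings, A. Levin, Topological polylogarithms and
$p$-adic interpolation of $L$-values of totally real fields, Math. Ann. 371 (2018).
\bibitem[BL]{BL} A. Beilinson, A. Levin, The elliptic polylogarithm, in: Motives,
Proc. Sympos. Pure Math. 55, Part 2 (1994).
\bibitem[Be1]{Be1} V. Berkovich, \'Etale cohomology for non-Archimedean analytic
spaces, Publ. Math. IH\'ES 78 (1993).
\bibitem[Be2]{Be2} V. Berkovich, Vanishing cycles for formal schemes II, Invent.
Math. 125 (1996).
\bibitem[Bl]{Bl} D. Blotti\`ere, Les classes d'Eisenstein des vari\'et\'es de
Hilbert-Blumenthal, arXiv:0706.2455.
\bibitem[BoL]{BoL} S. Bosch, W. L\"utkebohmert, Degenerating abelian varieties,
Topology 30 (1991).
\bibitem[Bu]{Bu} C. Busuioc, The Steinberg symbol and special values of
$L$-functions, Trans. Amer. Math. Soc. 360 (2008).
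\bibitem[DF]{DF} W. Dwyer, E. Friedlander, Algebraic and \'etale $K$-theory, Trans.
Amer. Math. Soc. 292 (1985).
\bibitem[G]{G} P. Graf, Polylogarithms for $GL_2$ over totally real fields,
arXiv:1604.04209.
\bibitem[H]{H} F. Hirzebruch, Hilbert modular surfaces, Enseign. Math. 19 (1973).
\bibitem[HK]{HK} A. Huber, G. Kings, Degeneration of $\ell$-adic Eisenstein classes
and of the elliptic polylog, Invent. Math. 135 (1999).
\bibitem[HK2]{HK2} A. Huber, G. Kings, Polylogarithm for families of commutative
group schemes, arXiv:1505.04574.
\bibitem[J]{J} U. Jannsen, Continuous \'etale cohomology, Math. Ann. 280 (1988).
\bibitem[K]{K} G. Kings, Degeneration of polylogarithms and special values of
$L$-functions for totally real fields, arXiv:math/0510147, version of December 2005.
\bibitem[K2]{K2} G. Kings, Eisenstein classes, elliptic Soul\'e elements and the
$\ell$-adic elliptic polylogarithm, arXiv:1304.7161.
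\bibitem[Le]{Le} F. Lemma, On the residue of Eisenstein classes of Siegel varieties,
arXiv:1608.08554.
\bibitem[MS]{MS} W. McCallum, R. Sharifi, A cup product in the Galois cohomology of
number fields, Duke Math. J. 120 (2003).
\bibitem[N]{N} M. Nori, Some Eisenstein cohomology classes for the integral
unimodular group, Proc. ICM Z\"urich 1994.
\bibitem[R]{R} M. Rapoport, Compactifications de l'espace de modules de
Hilbert-Blumenthal, Compositio Math. 36 (1978).
\bibitem[Sh]{Sh} R. Sharifi, A reciprocity map and the two-variable $p$-adic
$L$-function, Ann. of Math. 173 (2011).
\bibitem[SV]{SV} R. Sharifi, A. Venkatesh, Eisenstein cocycles in motivic cohomology,
Compositio Math. 160 (2024).
\bibitem[So]{So} C. Soul\'e, $K$-th\'eorie des anneaux d'entiers de corps de nombres
et cohomologie \'etale, Invent. Math. 55 (1979).
\bibitem[T]{T} J. Tate, Relations between $K_2$ and Galois cohomology, Invent. Math.
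36 (1976).
\bibitem[W]{W} J. Wildeshaus, Realizations of polylogarithms, Lecture Notes in Math.
1650 (1997).
\bibitem[X]{X} P. Xu, Symbols for toric Eisenstein cocycles and arithmetic
applications, arXiv:2402.00294.
\end{thebibliography}

\end{document}
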